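\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Infinite perturbations of Poisson processes\\ and analyticity in continuum percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the probability that a compact set meets an unbounded component of a stationary Boolean model in $\R^d$, $d\ge2$. We prove that it is a real analytic function of the intensity on the whole supercritical phase. The grains may be balls with an arbitrary radius distribution, or bounded connected sets without any symmetry. This answers a question of Last, Penrose and Zuyev, which had been settled only in the plane. The result follows from a variational formula. For functionals of supercritical connectivity, the perturbation series of Molchanov, Zuyev and Last converges to the right value for infinite perturbations that are locally small, although the two Poisson laws may then be mutually singular.
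\end{abstract}

\section{Introduction}

This paper concerns the expansion of a Poisson expectation under a perturbation which makes the law of the process singular. Let $\Phi$ be a Poisson process on a measurable space, and write $\E_\lambda$ for the expectation when its intensity measure is $\lambda$. Put $D_xf(\varphi):=f(\varphi+\delta_x)-f(\varphi)$ and $D^n_{x_1,\dots,x_n}:=D_{x_1}\cdots D_{x_n}$. The \emph{variational formula}
\begin{equation}\label{var}
\E_\nu f(\Phi)=\sum_{n=0}^\infty\frac1{n!}\int\bigl(\E_\lambda D^n_{x_1,\dots,x_n}f(\Phi)\bigr)\,(\nu-\lambda)^n(d(x_1,\dots,x_n))
\end{equation}
is due to Molchanov and Zuyev \cite{MZ} for finite measures. Last \cite{Last} extended it to square integrable perturbations of $\sigma$-finite measures. He also showed that \eqref{var} fails for some bounded $f$ if the two Poisson laws are singular \cite[Theorem 5.1]{Last}.

One of the motivations given in \cite{Last} is percolation, and there the laws are singular. Consider a stationary Boolean model $Z\subset\R^d$ with intensity $t$. For compact $A$, let $\theta_A(t)$ be the probability that $A$ meets an unbounded component of $Z$. Let $t_c$ be the infimum of those $t$ for which such a component exists. Different values of $t$ give singular laws, and the event depends on grains arbitrarily far away. Whether \eqref{var} holds for this event is a form of the question whether the model has a second phase transition above $t_c$. We prove that it has none.

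\begin{theorem}\label{main}
Let $d\ge2$. Consider a stationary Boolean model whose typical grain is compact and connected, and has interior points with positive probability. Assume that either
\begin{enumerate}
\item[(i)] the grains are balls, with an arbitrary radius distribution, or
\item[(ii)] the diameter of the typical grain is a bounded random variable.
\end{enumerate}
Then $\theta_A$ is real analytic on $(t_c,\infty)$ for every compact $A$, and its Taylor series is \eqref{var}.
\end{theorem}

The underlying result is Theorem \ref{tvar}. It gives \eqref{var} for perturbations of the whole intensity measure, which need be neither stationary nor finite. We also obtain exponential decay for the diameter of a bounded component, and analyticity of its mean volume.

Last, Penrose and Zuyev \cite{LPZ} proved that $\theta_A$ is infinitely differentiable on $(t_c,\infty)$ for balls of bounded radius, and asked about analyticity. Georgakopoulos and Panagiotis \cite{GP} answered this in $\R^2$, in the work which proves analyticity for Bernoulli percolation on $\Z^d$. For Bernoulli percolation on transitive graphs see \cite{HH} (nonamenable graphs) and \cite{MP} (polynomial growth). To our knowledge, in dimension $d\ge3$ analyticity was open for every Boolean model, including that with unit balls. Case (i) needs no moment assumption. In case (ii) no symmetry is assumed, and the proof does not use percolation in slabs.

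Several ideas are borrowed. That exponential tails give analyticity goes back to Kesten \cite{Kesten}. Replacing the boundary of a finite cluster by a coarse separating surface is the method of \cite{KZ,GP}. Section \ref{ssep} adapts the ``many touches'' argument of Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite{DERST} to two sets in the continuum. In case (i) we use the continuity of $t_c$ under truncation of the radii, due to Dembin and Tassion \cite{DT}. The main new step is Proposition \ref{punique}. It is a Peierls bound for the failure of uniqueness in many cubes at once. It holds at a fixed intensity and in the presence of grains of any size, although the events in different cubes are not independent. It lets us treat the whole unperturbed configuration as known, so that only the perturbation has to be explored.

Section \ref{spre} fixes notation. Sections \ref{ssep} and \ref{suni} contain the percolation estimates. The variational formula is proved in Section \ref{svar} and applied in Section \ref{sder}.

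\section{Preliminaries}\label{spre}

Throughout, $d\ge2$. Distances and diameters refer to the maximum norm. We write $Q(x,r)$ for the closed cube with centre $x$ and radius $r$, and $F^r$ for the closed $r$-neighbourhood of a set $F$.

The phase space $\X$ consists of the nonempty compact connected subsets of $\R^d$, called \emph{grains}. It carries the Borel $\sigma$-field of the Hausdorff metric. For closed $F$, let $[F]$ be the set of grains meeting $F$. For a signed measure $\mu$ on $\X$ put
\[
\|\mu\|:=\sup_{x\in\R^d}|\mu|([Q(x,1)]).
\]
Signed measures, and integrals with respect to them, are understood through densities, as in \cite{Last}. All intensity measures below have finite norm. Hence all configurations $\varphi$ are locally finite: each compact set meets finitely many grains.

A \emph{chain} is a sequence of grains in which consecutive grains intersect. The \emph{components} of $\varphi$ are the connected components of the union of its grains. A component is unbounded if and only if it contains an infinite chain of distinct grains. The \emph{classes} of $\varphi$ are its bounded components, together with one \emph{infinite class} formed by all unbounded components. The \emph{cluster} of a closed set $F$ in $\varphi$ is the union of $F$ and all components meeting $F$.

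Let $A$ be compact. A bounded measurable function $f$ is a \emph{connectivity functional on $A$} if $f(\varphi)$ is determined by three things: the grains meeting $A$, their partition into classes, and which of them lie in the infinite class. An example is the indicator that $A$ meets an unbounded component.

Given $a,R>0$, a grain $K$ is \emph{regular} if either $\operatorname{diam}K\le R$, or $K\cap Q(x,u)$ contains a cube of radius $au$ for all $x\in K$ and $0<u\le\operatorname{diam}K$. All Euclidean balls are regular with $a=1/(2\sqrt d)$.

In Sections \ref{ssep}--\ref{svar} we fix $a$, $R$ and a translation invariant measure $\beta$ on $\X$ with $\|\beta\|<\infty$ and the following properties.
\begin{itemize}
\item It is concentrated on grains of diameter at most $R$.
\item It charges the set of grains with interior points.
\item A Poisson process with intensity measure $\beta$ has an unbounded component with positive probability.
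\end{itemize}
By scaling we take $R=1$. We also fix $\eps>0$. By the zero--one law,
\begin{equation}\label{perc}
\P_\beta(Q(0,r)\text{ meets an unbounded component})\to1\qquad(r\to\infty).
\end{equation}
Every sufficiently small cube is contained in a grain with positive probability. So Harris' inequality gives, for all $\gamma,r>0$,
\begin{equation}\label{cover}
\P_{\gamma\beta}(\text{the grains cover }Q(x,r))=\pi(\gamma,r)>0,\qquad x\in\R^d.
\end{equation}

For Harris' inequality and the multivariate Mecke equation see \cite{LP}. We often use the spatial Markov property. Given the cluster $C$ of a fixed closed set, and the grains in it, the grains avoiding $C$ form a Poisson process with the restricted intensity measure. This follows by exploring $C$ generation by generation.

Two sites of $\Z^d$ are \emph{adjacent} if their distance is $1$. Connectedness in $\Z^d$ always refers to this relation. The number of connected sets of $n$ sites containing a given site is at most $C_d^n$. The cycle space of this graph is generated by triangles, so by \cite{Timar} the following holds.
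\begin{quote}
(T)\quad If $S\subset\Z^d$ is finite and connected, and $D$ is a component of $\Z^d\setminus S$, then the set $\partial D$ of sites of $D$ adjacent to $S$ is connected.
\end{quote}

\section{Separation of two sets}\label{ssep}

Fix a finite family $\mathcal J$ of compact path-connected sets at mutual distances at least $1$. Let $N(A,B)$ be the number of members of $\mathcal J$ meeting both $A$ and $B$. Put
\[
W(A,B):=\beta([A]\cap[B]).
\]
A pair $(A,B)$ of disjoint closed sets is \emph{admissible} if one of them contains the complement of a bounded set. The constants in this section depend only on $d$, $\beta$ and $\eps$.

\begin{lemma}\label{ltouch}
There is $c>0$ with the following property. Let $(A,B)$ be admissible. Let $\eta$ be a Poisson process on $\X\setminus[A]$ with intensity measure $(\I_{\X\setminus[B]}+3\eps)\beta$, and let $B^*$ be the cluster of $B$ in $\eta$. Then
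\[
\E\,e^{\eps W(A,B^*)}\ge c\,e^{cN(A,B)}.
\]
\end{lemma}

\begin{proof}
Let $\omega$, $\zeta$, $\zeta'$ and $\xi_x$, $x\in\Z^d$, be independent Poisson processes. Their intensity measures are $\beta$, $\eps\beta$, $\eps\beta$, and the restriction of $12^{-d}\eps\beta$ to $[Q(x,5)]$, respectively. A grain of diameter at most $1$ meets at most $12^d$ of the cubes $Q(x,5)$. We may therefore assume that $\eta$ contains the grains of $\omega$ avoiding $A\cup B$, and the grains of the other processes avoiding $A$.

The \emph{cell} of $x\in\Z^d$ is $Q(x,1/2)$. Call $x$ a \emph{contact} of a closed set $K$ if its cell meets $K$ and $\dist(x,A)\le12$.

\emph{Step 1: contacts create mass.} Suppose that a set $K\subset B^*$, determined by $\omega$, $\zeta$ and the $\xi_x$, has at least $n$ contacts. Select at least $61^{-d}n$ of them at mutual distances greater than $30$, and a point $y\in K$ in each selected cell. Let $K_y\subset B^*$ be the cluster of $\{y\}$ in those grains of $\zeta'$ which meet $Q(y,13)$ and avoid $A$. Put
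\[
w_y:=\beta([K_y]\cap[A]\cap[Q(y,13)]).
\]
The cube $Q(y,13)$ meets $A$. If $\zeta'$ covers it, then $\zeta'$ has a grain in $[K_y]\cap[A]\cap[Q(y,13)]$. Given $K_y$, the number of such grains is Poisson with mean $\eps w_y$. Thus $\E e^{-\eps w_y}\le1-\pi(\eps,13)$.

The $w_y$ are conditionally independent, and their sum is at most $W(A,B^*)$. By Jensen's inequality there is $c_1>0$ such that
\begin{equation}\label{step1}
\E\bigl[e^{\eps W(A,B^*)}\mid\omega,\zeta,(\xi_x)\bigr]\ge e^{c_1n}.
\end{equation}

\emph{Step 2: the construction.} Put $\alpha:=1-e^{-c_1/2}$ and $\beta_0:=\beta([Q(0,1/2)])$. Using \eqref{perc} and \eqref{cover}, choose integers $m$, then $r\ge3$, then $k$, such that
\begin{gather*}
(1-\pi(12^{-d}\eps,5))^m\le\alpha/4,\qquad (1-\pi(\eps,r+4))^k\le\alpha/4,\\
\P_\beta(Q(0,r-1)\text{ meets no unbounded component})\le(\alpha/4)^2e^{-m\beta_0}.
\end{gather*}
Let $n:=\lfloor c_2N(A,B)\rfloor$, where $1/c_2:=2(k+1)(4r+22)^d$.

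Starting from $K=B$, we enlarge a closed set $K\subset B^*$ in rounds. Each round uses $k$ points, called \emph{centres}. After each successful round the following will hold:
\begin{itemize}
\item $\omega$ has been examined only on $[K]$;
\item $\xi_x$ has been examined only if the cell of $x$ meets $K$;
\item $\zeta$ has been examined only on the sets $[Q(v,r+4)]$, where $v$ is a centre.
\end{itemize}
Suppose that $K$ has fewer than $n$ contacts and that fewer than $n$ rounds have been played. We will show that the next round creates a new contact with conditional probability at least $1-\alpha$. Then $K$ acquires $n$ contacts with probability at least $(1-\alpha)^n$. With \eqref{step1} this gives $\E e^{\eps W(A,B^*)}\ge e^{c_1n/2}$, which proves the lemma.

\emph{Step 3: choosing the centres.} For $v\notin A^{10}$ and $j\in\{r-1,r\}$, let $U_j(v)$ be the closure of the component containing $v$ of $\operatorname{int}Q(v,j)\setminus A^{10}$. Let $C_j(v)$ be the cluster of $U_j(v)$ in those grains of $\omega$ which avoid $A^{10}\cup K^3$. These grains have not been examined. Define two events:
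\begin{itemize}
\item $E_j(v)$: the set $C_j(v)$ meets the cell of some $x$ with $\dist(x,A)\le12$ which is not a contact of $K$;
\item $F_j(v)$: either $U_j(v)$ meets $K^3$, or $C_j(v)$ meets at least $m$ cells lying within distance $1$ of $K^3$.
\end{itemize}
Both are increasing in $\omega$ and in the set $U_j(v)$. We claim that if $v$ is at distance greater than $r$ from all contacts, then
\begin{equation}\label{dich}
\max\{\P(E_{r-1}(v)),\P(F_{r-1}(v))\}\ge1-\alpha/4 .
\end{equation}
If $U_{r-1}(v)$ meets $A^{10}$, then $E_{r-1}(v)$ holds surely. If it meets $K^3$, then $F_{r-1}(v)$ holds surely.

Otherwise $U_{r-1}(v)=Q(v,r-1)$. The set $C:=C_{r-1}(v)$ avoids $A^{10}\cup K^3$. So it is bounded, by admissibility, and no cell meets both $C$ and $K$. If both events fail, then the grains meeting both $C$ and $A^{10}\cup K^3$ have $\beta$-measure at most $m\beta_0$. Add an independent Poisson process with intensity measure $\beta$ on $[A^{10}\cup K^3]$. With conditional probability at least $e^{-m\beta_0}$ none of its grains meets $C$, and then $Q(v,r-1)$ meets no unbounded component. By the choice of $r$, both events fail with probability at most $(\alpha/4)^2$. Harris' inequality gives \eqref{dich}.

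At most $(4r+22)^d$ members of $\mathcal J$ come within distance $2r+10$ of a given point. By the choice of $n$, some $J\in\mathcal J$ meets $A$ and $B$ and is at distance greater than $2r+10$ from all contacts and all centres chosen so far. Take a path in $J$ from $A$ to $B$. Its endpoint is not in $A^{10}$, since otherwise it would lie in the cell of a contact.

Consider the part of this path after its last visit to $A^{10}$. Cut it into arcs of diameter at most $1$ by points $v_1,\dots,v_h\notin A^{10}$, with $v_h\in B$. Then $E_{r-1}(v_1)$ and $F_{r-1}(v_h)$ hold surely, and $U_r(v_i)$ contains both $U_{r-1}(v_i)$ and $U_{r-1}(v_{i+1})$. Let $i$ be the last index with $\P(E_{r-1}(v_i))\ge1-\alpha/4$. By \eqref{dich}, the point $v:=v_i$ satisfies
\begin{equation}\label{mid}
\P(E_r(v))\ge1-\alpha/4,\qquad \P(F_r(v))\ge1-\alpha/4.
\end{equation}
Declare $v$ a centre. Repeat this choice until there are $k$ new centres.

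\emph{Step 4: playing the round.} The sets $[Q(v,r+4)]$ belonging to different centres contain no common grain of diameter at most $1$. So with probability at least $1-\alpha/4$, the process $\zeta$ covers $Q(v,r+4)$ for some new centre $v$. Take the first such $v$ and put $U:=U_r(v)$. The grains of $\zeta$ meeting $U^3$ avoid $A$, and their union is a connected set containing $U^3$.

Now examine $C_r(v)$. By \eqref{mid}, both $E_r(v)$ and $F_r(v)$ occur with probability at least $1-\alpha/2$. Assume that they do.

If $U$ meets $K^3$, then the grains of $\zeta$ just mentioned join $C_r(v)$ to $K$.

Otherwise $C_r(v)$ avoids $K^3$. So the $m$ cells provided by $F_r(v)$ avoid $K$, and the corresponding $\xi_x$ have not been examined. With probability at least $1-\alpha/4$ one of them covers $Q(x,5)$. This cube meets $K$ and $C_r(v)$. The grains of $\xi_x$ lie within distance $7$ of $C_r(v)$, so they avoid $A$.

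In both cases, add to $K$ the set $C_r(v)$ and the grains of $\zeta$ and $\xi_x$ just used. The new set lies in $B^*$, and by $E_r(v)$ it has a new contact. The three properties in Step 2 are preserved. The round fails with probability at most $\alpha$.
\end{proof}

In the next result the intensity measure may charge grains of any size.

\begin{proposition}\label{psep}
Let $(A,B)$ be admissible. Let $\Phi$ be a Poisson process with intensity measure $\mu\ge(\I_{\X\setminus[B]}+4\eps)\beta$, where $\|\mu\|<\infty$. Let $C$ be the cluster of $A$ in $\Phi$. With $c$ as in Lemma \ref{ltouch},
\[
\P(C\cap B=\emptyset,\ N(C,B)\ge n)\le c^{-1}e^{-cn},\qquad n\ge0.
\]
\end{proposition}

\begin{proof}
Write $\Phi=\eta+\eta'+\eta''$ with independent Poisson summands, where $\eta$ and $\eta'$ have intensity measures $(\I_{\X\setminus[B]}+3\eps)\beta$ and $\eps\beta$. Let $B^*$ be the cluster of $B$ in $\eta$, and let $G:=\{C\cap B=\emptyset\}$. On $G$ the pair $(C,B)$ is admissible, and $B^*$ uses only grains avoiding $C$. The Markov property and Lemma \ref{ltouch} give
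\begin{equation}\label{lower}
\E\bigl[e^{\eps W(C,B^*)}\I_G\bigr]\ge c\,\E\bigl[e^{cN(C,B)}\I_G\bigr].
\end{equation}

Now condition on $\eta$, on $\eta''$, and on the restriction of $\eta'$ to $\X\setminus[B^*]$. Let $C'$ be the cluster of $A$ in these grains. On $G$ no grain meets both $C$ and $B^*$. Hence, on $G$, we have $C=C'$ and $\eta'$ has no grain in $[C']\cap[B^*]$. The last event has conditional probability $e^{-\eps W(C',B^*)}$. So the left-hand side of \eqref{lower} is at most $1$. Markov's inequality finishes the proof.
\end{proof}

\section{Uniqueness in many cubes}\label{suni}

Fix $b<\infty$. In this section $\Phi$ is a Poisson process whose intensity measure satisfies
\begin{equation}\label{mu}
\mu\ge(1+4\eps)\beta,\qquad\|\mu\|\le b.
\end{equation}
We write $\Phi=\Phi_0+\Phi'$ with independent Poisson summands, where $\Phi_0$ has intensity measure $\beta$.

For an integer $L\ge1$ and $z\in\Z^d$ put $Q_z(j):=Q(Lz,jL)$. The site $z$ is \emph{sound} if
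\begin{enumerate}
\item[(a)] some component of $\Phi_0$ meets both $Q_z(1)$ and $\partial Q_z(4)$, and
\item[(b)] all components of $\Phi$ meeting both $Q_z(2)$ and $\partial Q_z(3)$ belong to the same class of $\Phi$.
\end{enumerate}
This class is denoted by $\kappa(z)$. Property (b) is not local, since the components may be joined far away.

If $z$ and $z'$ are adjacent, then the component in (a) for $z$ meets $Q_{z'}(2)$ and $\partial Q_{z'}(3)$. Hence $\kappa$ is constant on connected sets of sound sites. On an infinite such set it equals the infinite class.

\begin{proposition}\label{punique}
For every $q>0$ there is $L_0=L_0(d,\beta,\eps,b,q)$ with the following property. If $L\ge L_0$, and $\Gamma\subset\Z^d$ is a finite set of sites at mutual distances at least $10$, then
\[
\P(\text{no site of $\Gamma$ is sound})\le q^{|\Gamma|}.
\]
\end{proposition}

\begin{proof}
Property (a) depends only on the grains of $\Phi_0$ meeting $Q_z(4)$. So it fails independently at the sites of $\Gamma$, and by \eqref{perc} the probability of failure tends to $0$ as $L\to\infty$.

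If no site of $\Gamma$ is sound, then either (a) fails at half of the sites, or (a) holds and (b) fails at half of them. There are $2^{|\Gamma|}$ subsets of $\Gamma$. It is therefore enough to prove, for every $\Gamma_1\subset\Gamma$ with $n\ge1$ elements, that
\begin{equation}\label{goal}
\P(\text{(a) holds and (b) fails at all }z\in\Gamma_1)\le2c^{-1}\bigl(1+b(2L)^d\bigr)^{2n}e^{-cLn/4}.
\end{equation}

Let $\mathcal J$ consist of the sets $\partial Q(Lz,j)$ with $z\in\Gamma_1$ and integer $2L\le j\le3L$. They are path-connected, as $d\ge2$, and their mutual distances are at least $1$.

Suppose that the event in \eqref{goal} occurs. For $z\in\Gamma_1$ let $K_z$ be a component of $\Phi_0$ as in (a). Since (b) fails, some component $C_z$ of $\Phi$ meets $Q_z(2)$ and $\partial Q_z(3)$ and is not in the class containing $K_z$. If the classes are coloured red or blue by fair coins, then $C_z$ is red and $K_z$ is blue with probability $1/4$. So there is a colouring for which this happens at $n/4$ or more sites. Fix one. It also assigns a colour to the infinite class.

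For each of these sites choose a \emph{red marker} and a \emph{blue marker}. The red marker is a grain of $\Phi$ in $C_z$, and the blue marker is a grain of $\Phi_0$ in $K_z$; both are required to meet $Q_z(2)$. A long grain may be chosen for several sites, in which case we keep it only for the first. The markers are then distinct points of $\Phi$, indexed by a subset of $\Gamma_1\times\{\text{red},\text{blue}\}$.

Let $A_0$ and $B_0$ be the unions of the red and of the blue markers. Let $O_\rho:=\{x:|x|\ge\rho\}$. Define a pair $(A,B)$ as follows.
\begin{itemize}
\item If the infinite class is blue, $A:=A_0$, and $B$ is the cluster of $B_0\cup O_\rho$ in $\Phi_0$.
\item If it is red, $A:=A_0\cup O_\rho$, and $B$ is the cluster of $B_0$ in $\Phi_0$.
\end{itemize}
Let $C$ be the cluster of $A$ in $\Phi$. Only finitely many classes contain a marker. Those whose colour differs from that of the infinite class are bounded, so they avoid $O_\rho$ for large $\rho$. At each of the chosen sites, $C_z\subset C$ and $K_z\subset B$ meet all $L+1$ members of $\mathcal J$ around $Lz$. Consequently,
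\begin{equation}\label{event}
C\cap B=\emptyset\quad\text{and}\quad N(C,B)\ge Ln/4\qquad\text{for all large }\rho.
\end{equation}

We now bound the expected number of choices of an index set, of markers, and of a colour for the infinite class, such that \eqref{event} holds. By the multivariate Mecke equation the markers become deterministic grains, integrated against $\mu$ or $\beta$. Since $\mu([Q_z(2)])\le b(2L)^d$, the total mass of all choices is at most $2(1+b(2L)^d)^{2n}$.

Fix the markers, the colour and $\rho$, and condition on $B$. The grains of $\Phi_0$ avoiding $B$, together with $\Phi'$, form a Poisson process with intensity measure at least $(\I_{\X\setminus[B]}+4\eps)\beta$. The remaining grains of $\Phi_0$ lie in $B$, so they do not affect $C$ when $C\cap B=\emptyset$. If $A$ meets $B$, then $C$ meets $B$. Otherwise $(A,B)$ is admissible. By Proposition \ref{psep},
\[
\P(C\cap B=\emptyset,\ N(C,B)\ge Ln/4)\le c^{-1}e^{-cLn/4}.
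\]
Fatou's lemma, along integers $\rho\to\infty$, gives the same bound for \eqref{event}. This proves \eqref{goal}.
\end{proof}

\section{Infinite perturbations}\label{svar}

We can now state the variational formula.

\begin{theorem}\label{tvar}
Let $\beta$ and $a$ be as in Section \ref{spre}, and let $\eps>0$ and $b<\infty$. There is $\delta>0$ with the following property. Suppose that the measures $\lambda$ and $\nu$ on $\X$ satisfy
\[
\lambda\wedge\nu\ge(1+4\eps)\beta,\qquad\|\lambda\|\le b,\qquad\|\nu-\lambda\|\le\delta,
\]
and that $|\nu-\lambda|$ is concentrated on regular grains. Then every connectivity functional $f$, on any compact set, satisfies
\begin{equation}\label{abs}
\sum_{n=0}^\infty\frac1{n!}\int\bigl|\E_\lambda D^n_{x_1,\dots,x_n}f(\Phi)\bigr|\,|\nu-\lambda|^n(d(x_1,\dots,x_n))<\infty,
\end{equation}
and \eqref{var} holds.
\end{theorem}

\begin{remark}
The hypothesis controls the perturbation only locally. For a stationary perturbation other than zero, the Hellinger distance between $\lambda$ and $\nu$ is infinite. By \cite[Theorem 5.1]{Last}, the formula then cannot hold for all bounded $f$.
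\end{remark}

The proof uses a random finite set of sites, which tells us where the perturbation has to be examined. Let $\Phi=\Phi_0+\Phi'$ be as in Section \ref{suni}. Let $\psi$ be a locally finite configuration of regular grains, representing the perturbation. Put $H:=\lceil3+2/a\rceil$.

A site $z$ is \emph{good} if all sites within distance $H$ of $z$ are sound, and no grain of $\psi$ of diameter at most $HL$ meets $Q_z(3)$. Otherwise it is \emph{bad}. Soundness refers to $\Phi$ alone. Grains of $\psi$ of diameter greater than $HL$ play no part in this definition.

Let $A$ be compact. Fix a finite connected set $S_0\subset\Z^d$ containing $0$, such that the cubes $Q_z(1/2)$, $z\in S_0$, cover $A$. Let $e_1$ be the first unit vector. Let $\ell$ be the least integer $j\ge0$ such that $je_1$ is within distance $1$ of an infinite connected set of sound sites. Put
\[
S_1:=S_0\cup\{0,e_1,\dots,\ell e_1\}.
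\]
Define $\mathcal S=\mathcal S(\psi)$ to be the component containing $S_1$ of the union of $S_1$ and the set of bad sites.

For finite $S\subset\Z^d$, let $U(S)$ be the union of the cubes $Q_z(3)$ over all $z$ within distance $1$ of $S$. Let $\psi_S$ be the restriction of $\psi$ to $[U(S)]$. The event $\{\mathcal S(\psi)=S\}$ depends on $\psi$ only through $\psi_S$.

\begin{lemma}\label{ltail}
There are $L$ and $\delta_0>0$, depending only on $d,\beta,\eps,a,b$, with the following property. Let $\Psi$ be a Poisson process of regular grains, independent of $(\Phi_0,\Phi')$, whose intensity measure has norm at most $\delta_0$. Then
\[
\E\,e^{|\mathcal S(\Psi)|}\le e^{5|S_0|}.
\]
\end{lemma}

\begin{proof}
Let $q>0$. We first show that $L$ and $\delta_0$ can be chosen so that any $n$ given sites are all bad with probability at most $q^n$.

Select at least $(4H+20)^{-d}n$ of the sites at mutual distances at least $2H+10$. A selected site $z$ can be bad for two reasons. Either one of the $(2H+1)^d$ sites within distance $H$ is not sound, or a grain of $\Psi$ of diameter at most $HL$ meets $Q_z(3)$. Events of the second kind are independent of each other and of $(\Phi_0,\Phi')$. Each has probability at most $(3L)^d\delta_0$. Sum over the reasons and use Proposition \ref{punique}. Choosing $L$ large and then $\delta_0$ small gives the claim.

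Suppose that $\ell>j$. Let $T$ be the union of $\{0,e_1,\dots,je_1\}$ and all components of the set of sound sites within distance $1$ of this segment. Then $T$ is finite and connected. Let $D$ be the infinite component of its complement. The set $\partial D$ contains no sound site, and it is connected by (T). It contains a site $ie_1$ with $i>j$, and also a site on the negative first axis. So it has $n>i$ elements. Sites that are not sound are bad, and hence
\[
\P(\ell>j)\le\sum_{n>j}n\,(C_dq)^n .
\]

Now let $n\ge4|S_0|$. If $|\mathcal S|\ge n$ and $\ell\le n/4$, then some connected set of $n$ sites contains $0$ and has at least $n/2$ bad sites. For small $q$ it follows that
\[
\P(|\mathcal S|\ge n)\le\P(\ell>n/4)+(2C_d)^nq^{n/2}\le e^{-2n}.
\]
This implies the lemma.
\end{proof}

\begin{lemma}\label{llocal}
Suppose that $\mathcal S(\psi)=S$ is finite. Then $f(\Phi+\psi)=f(\Phi+\psi_S)$ for every connectivity functional $f$ on $A$.
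\end{lemma}

\begin{proof}
Write $U:=U(S)$, and let $V\supset A$ be the union of the cubes $Q_z(1/2)$, $z\in S$. For a component $D$ of $\Z^d\setminus S$, let $X_D$ be the union of the cubes $Q_z(1/2)$, $z\in D$. The closed sets $X_D$ are pairwise disjoint. So a connected set avoiding $V$ lies in one of them.

All sites of $\partial D$ are good, by the definition of $\mathcal S$. By (T), $\kappa$ has a constant value $\kappa(D)$ on $\partial D$. Let $D_\infty$ be the infinite component of $\Z^d\setminus S$. The site $\ell e_1\in S$ is within distance $1$ of an infinite connected set of sound sites, and this set must meet $\partial D_\infty$. Hence $\kappa(D_\infty)$ is the infinite class.

We claim the following.
\begin{quote}
$(*)$\quad Let $M$ be the union of a finite chain of grains of $\Phi+\psi$. If $M$ meets both $V$ and $X_D\setminus U$, then $M$ meets the class $\kappa(D)$ of $\Phi$.
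\end{quote}
Since $M$ is connected, it contains a point $x$ lying both in a cube $Q_z(1/2)$ with $z\in D$ and in such a cube with index outside $D$. That index is adjacent to $z$, so it belongs to $S$. Thus $z\in\partial D$, and $z$ is good. Also $M\not\subset Q_z(3)$, because $Q_z(3)\subset U$.

Suppose first that no grain of $\psi$ in the chain meets $Q_z(3)$. The component of $x$ in $M\cap Q_z(3)$ reaches $\partial Q_z(3)$, and it is covered by grains of $\Phi$. By (b), it lies in $\kappa(z)=\kappa(D)$.

Suppose next that a grain $K$ of $\psi$ in the chain meets $Q_z(3)$, at a point $y$. Since $z$ is good, $\operatorname{diam}K>HL$. By regularity, $K\cap Q(y,2L/a)$ contains a cube of radius $2L$. Hence $K\supset Q_{z'}(1)$ for some $z'$ within distance $H$ of $z$. All sites within distance $H$ of $z$ are sound. So $K$ meets the component in (a) for $z'$, which lies in $\kappa(z')=\kappa(z)$. This proves $(*)$.

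Consider now a chain of $\Phi+\psi$ whose two end grains meet $V$ and whose other grains do not. The other grains, if there are any, lie in a single $X_D$. If they all meet $U$, then the chain belongs to $\Phi+\psi_S$. Otherwise apply $(*)$ to the part of the chain before the first grain avoiding $U$, and to the part after the last such grain. Both parts belong to $\Phi+\psi_S$, and both meet $\kappa(D)$. In either case the two end grains are in the same class of $\Phi+\psi_S$. By splitting an arbitrary chain at its grains meeting $V$, we see that two grains meeting $V$ which are in the same component of $\Phi+\psi$ are in the same class of $\Phi+\psi_S$.

Finally, consider an infinite chain of distinct grains of $\Phi+\psi$ whose first grain meets $V$. After its last grain meeting $V$, it lies in $X_{D_\infty}$, and it contains a grain avoiding $U$. By $(*)$, that last grain is in the infinite class of $\Phi+\psi_S$. By the previous paragraph, so is the first grain.

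The converse implications hold because $\psi_S\le\psi$. So the two configurations induce the same classes on the grains meeting $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tvar}]
Put $\mu:=\lambda\wedge\nu$, $\lambda':=\lambda-\mu$, $\nu':=\nu-\mu$ and $\sigma:=|\nu-\lambda|=\lambda'+\nu'$. Then $\mu$ satisfies \eqref{mu}. Take $L$ and $\delta_0$ from Lemma \ref{ltail}. Choose $\delta\le\delta_0/2$ so small that
\begin{equation}\label{mass}
2\sigma([U(S)])\le|S|\,\|\sigma\|/\delta\le|S|\qquad\text{for all finite }S.
\end{equation}
This is possible because $\sigma([U(S)])\le(9L)^d|S|\,\|\sigma\|$.

Let $\Phi$ have intensity measure $\mu$. For finite $S$ define
\[
g_S(\psi):=\E\bigl[\I\{\mathcal S(\psi)=S\}f(\Phi+\psi)\bigr],
\]
and define $h_S$ in the same way with $|f|$ in place of $f$. By Lemma \ref{llocal}, both are bounded functions of $\psi_S$.

Let $\Psi$ be a Poisson process independent of $(\Phi_0,\Phi')$, with intensity measure $\lambda'$ or $\nu'$. By Lemma \ref{ltail}, $\mathcal S(\Psi)$ is a.s.\ finite. This remains true after adding finitely many regular grains to $\Psi$. Indeed, they create only finitely many new bad sites, and by the proof of Lemma \ref{ltail} all components of the set of bad sites are a.s.\ finite. Also $\sum_Sh_S\le\sup|f|$. Therefore, for regular $x_1,\dots,x_n$,
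\begin{equation}\label{split}
\E_\nu f=\sum_S\E_{\nu'}g_S,\qquad
\E_\lambda D^n_{x_1,\dots,x_n}f=\sum_S\E_{\lambda'}D^n_{x_1,\dots,x_n}g_S .
\end{equation}

The measures $\lambda'$ and $\nu'$ are finite on $[U(S)]$, and $\nu'-\lambda'=\nu-\lambda$. The variational formula for finite measures (\cite{MZ}; see also \cite[Remark 5.6]{Last}) gives
\begin{equation}\label{finite}
\E_{\nu'}g_S=\sum_{n=0}^\infty\frac1{n!}\int\E_{\lambda'}D^ng_S\;d(\nu-\lambda)^n .
\end{equation}

It remains to justify summing this over $S$. Let $\sigma_S$ be the restriction of $\sigma$ to $[U(S)]$, and let $s$ be its total mass. The difference $D^n_{x_1,\dots,x_n}g_S$ vanishes unless all $x_i$ lie in $[U(S)]$. Expanding it into its $2^n$ terms, as in the proof of \cite[Theorem 3.1]{Last}, we obtain
\begin{align*}
\sum_{n=0}^\infty\frac1{n!}\int|\E_{\lambda'}D^ng_S|\,d\sigma^n
&\le e^{s}\sum_{m=0}^\infty\frac1{m!}\int\E_{\lambda'}h_S(\Psi+\delta_{x_1}+\dots+\delta_{x_m})\,d\sigma_S^m\\
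&=e^{2s}\,\E_{\lambda'+\sigma}h_S .
\end{align*}
Sum over $S$ and use \eqref{mass}. This gives
\begin{equation}\label{bound}
\sum_S\sum_{n=0}^\infty\frac1{n!}\int|\E_{\lambda'}D^ng_S|\,d\sigma^n
\le\E\Bigl[|f(\Phi+\Psi')|\,e^{|\mathcal S(\Psi')|\,\|\sigma\|/\delta}\Bigr],
\end{equation}
where $\Psi'$ is an independent Poisson process with intensity measure $\lambda'+\sigma$. This measure has norm at most $2\delta\le\delta_0$. So the right-hand side of \eqref{bound} is finite by Lemma \ref{ltail}.

By \eqref{split}, the left-hand side of \eqref{bound} dominates the series in \eqref{abs}. Fubini's theorem now allows us to sum \eqref{finite} over $S$, and \eqref{var} follows.
\end{proof}

\section{Derivatives and analyticity}\label{sder}

Let $\Lambda$ be a translation invariant measure on $\X$ with $\|\Lambda\|<\infty$, which charges the set of grains with interior points. The stationary Boolean model with intensity $t$ corresponds to the intensity measure $t\Lambda$, where $\Lambda$ is the law of the typical grain integrated over all translations. Let $\Lambda_R$ be the restriction of $\Lambda$ to grains of diameter at most $R$. Put
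\[
t_*:=\inf_{R>0}t_c(\Lambda_R)\ge t_c(\Lambda).
\]

\begin{theorem}\label{tder}
Assume that, for some $a$ and $R$, the measure $\Lambda$ is concentrated on regular grains. Let $f$ be a connectivity functional. Then $t\mapsto\E_{t\Lambda}f(\Phi)$ is real analytic on $(t_*,\infty)$. For all $t>t_*$ and $n\ge1$,
\begin{equation}\label{russo}
\frac{d^n}{dt^n}\E_{t\Lambda}f(\Phi)=\int\E_{t\Lambda}D^n_{x_1,\dots,x_n}f(\Phi)\,\Lambda^n(d(x_1,\dots,x_n)),
\end{equation}
and the integral converges absolutely. The radius of convergence of the Taylor series at $t$ has a positive lower bound independent of $f$.
\end{theorem}

\begin{proof}
Let $t>t_*$. Regularity is preserved when $R$ is increased. So we can choose $R$ and $t_0<t$ such that $\beta:=t_0\Lambda_R$ has the properties listed in Section \ref{spre}. Choose $\eps$ with $(1+4\eps)t_0<t$. For all sufficiently small $|h|$, Theorem \ref{tvar} applies to $\lambda=t\Lambda$ and $\nu=(t+h)\Lambda$. Formula \eqref{var} is then an absolutely convergent power series in $h$, and its coefficients give \eqref{russo}.
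\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (ii) all grains are regular, and $\Lambda_R=\Lambda$ for large $R$. So $t_*=t_c$ and Theorem \ref{tder} applies.

In case (i) all grains are regular. If the $d$-th moment of the radius is infinite, then $Z=\R^d$ a.s.\ for every $t>0$ \cite{Hall}, and there is nothing to prove. Otherwise $\|\Lambda\|<\infty$. Dembin and Tassion \cite{DT} proved that, for every radius distribution with finite $d$-th moment, the critical intensity of the model restricted to radii at most $R$ tends to $t_c$ as $R\to\infty$. So again $t_*=t_c$.
\end{proof}

Since $\theta_A$ vanishes below $t_c$, in both cases it is analytic at every $t>0$ other than $t_c$.

The set $\mathcal S$ also controls the size of bounded components. Let $C_0$ be the component containing the origin, which may be empty. The next result needs no regularity of the grains.

\begin{corollary}\label{cdiam}
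There are $c',C'>0$ such that, for all $\mu$ satisfying \eqref{mu} and all $u\ge0$,
\[
\P_\mu(u\le\operatorname{diam}C_0<\infty)\le C'e^{-c'u}.
\]
In particular, such a bound holds for $\mu=t\Lambda$ whenever $t>t_*$.
\end{corollary}

\begin{proof}
Take $A=\{0\}$, $S_0=\{0\}$ and $\psi=0$. By $(*)$, a component which meets both $V$ and $X_{D_\infty}\setminus U$ is unbounded. So if $C_0$ is bounded, it lies in $Q(0,(|\mathcal S|+4)L)$. Now apply Lemma \ref{ltail}.
\end{proof}

\begin{corollary}
Under the assumptions of Theorem \ref{tder}, the mean volume
\[
\chi^f(t):=\E_{t\Lambda}\bigl[\operatorname{vol}(C_0)\,\I\{C_0\text{ is bounded}\}\bigr]
\]
is real analytic on $(t_*,\infty)$.
\end{corollary}

\begin{proof}
Let $f_x$ be the indicator that $C_0$ is bounded and contains $x$. It is a connectivity functional on $\{0,x\}$, and $\chi^f(t)=\int\E_{t\Lambda}f_x\,dx$. For this functional we can take $|S_0|\le|x|+2$.

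Let $\lambda=t\Lambda$ and $\nu=(t+h)\Lambda$ with $h>0$ small. The process $\Phi+\Psi'$ in \eqref{bound} has intensity measure $(t+h)\Lambda$. Apply the Cauchy--Schwarz inequality to \eqref{bound}. Bound one factor by Corollary \ref{cdiam}, and the other by Jensen's inequality and Lemma \ref{ltail}. The series \eqref{abs} for $f_x$ is then at most
\[
\sqrt{C'}\,\exp\bigl(-c'|x|/2+5(|x|+2)\,h\|\Lambda\|/\delta\bigr).
\]
For small $h$ this is integrable in $x$. So the Taylor series of $\E_{t\Lambda}f_x$ can be integrated term by term.
\end{proof}

\begin{remark}
Three cases are not settled here. For unbounded regular grains other than balls, such as randomly scaled copies of a convex body, we obtain analyticity on $(t_*,\infty)$, but we do not prove that $t_*=t_c$. Long thin grains are allowed in Sections \ref{ssep} and \ref{suni} and in the unperturbed measure, but not in the perturbation, because the proof of $(*)$ uses regularity. Finally, the connectedness of the grains is essential to our argument, so it does not apply to the random connection model.
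\end{remark}

\begin{thebibliography}{99}
\bibitem{DT} Dembin, B. and Tassion, V. Almost sharp sharpness for Poisson Boolean percolation. arXiv:2209.00999.
\bibitem{DERST} Diskin, S., Easo, P., Radhakrishnan, R.R., Sudakov, B. and Tassion, V. (2026). Supercritical sharpness of percolation. arXiv:2603.03257.
\bibitem{GP} Georgakopoulos, A. and Panagiotis, C. (2023). Analyticity results in Bernoulli percolation. \emph{Mem. Amer. Math. Soc.} \textbf{288}. arXiv:1811.07404.
\bibitem{Hall} Hall, P. (1985). On continuum percolation. \emph{Ann. Probab.} \textbf{13} 1250--1266.
\bibitem{HH} Hermon, J. and Hutchcroft, T. (2021). Supercritical percolation on nonamenable graphs: isoperimetry, analyticity, and exponential decay of the cluster size distribution. \emph{Invent. Math.} \textbf{224} 445--486.
\bibitem{Kesten} Kesten, H. (1981). Analyticity properties and power law estimates of functions in percolation theory. \emph{J. Stat. Phys.} \textbf{25} 717--756.
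\bibitem{KZ} Kesten, H. and Zhang, Y. (1990). The probability of a large finite cluster in supercritical Bernoulli percolation. \emph{Ann. Probab.} \textbf{18} 537--555.
\bibitem{Last} Last, G. (2014). Perturbation analysis of Poisson processes. \emph{Bernoulli} \textbf{20} 486--513.
\bibitem{LP} Last, G. and Penrose, M. (2018). \emph{Lectures on the Poisson Process}. Cambridge Univ. Press.
\bibitem{LPZ} Last, G., Penrose, M.D. and Zuyev, S. (2017). On the capacity functional of the infinite cluster of a Boolean model. \emph{Ann. Appl. Probab.} \textbf{27} 1678--1701.
\bibitem{MP} Martineau, S. and Panagiotis, C. (2025). Percolation on graphs of polynomial growth is local: analyticity, supercritical sharpness, isoperimetry. arXiv:2511.01851.
\bibitem{MZ} Molchanov, I. and Zuyev, S. (2000). Variational analysis of functionals of Poisson processes. \emph{Math. Oper. Res.} \textbf{25} 485--508.
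\bibitem{Timar} Tim\'ar, \'A. (2013). Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} \textbf{141} 475--480.
\end{thebibliography}

\end{document}
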